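# A short axiomatization of W\*-probability spaces, and the number of their ultrapowers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of Dabrowski. The first says that W\*-probability spaces have an explicit universal axiomatization in continuous logic, whose ultraproduct is the Ocneanu ultraproduct. The second determines when ultrapowers depend on the ultrafilter. We assume no theorem about Ocneanu ultraproducts. The second proof also covers type III₀ factors, as Dabrowski conjectured.

## 1. Results and earlier work

A *W\*-probability space* $(M,\varphi)$ is a von Neumann algebra with a faithful normal state. An *embedding* is a normal, unital, state-preserving \*-homomorphism whose range admits a state-preserving conditional expectation. Write $M_1$ for the unit ball, and put
$$\|x\|_\varphi^2=\varphi(x^*x),\qquad \|x\|_\#^2=\|x\|_\varphi^2+\|x^*\|_\varphi^2,\qquad \|x\|_*^2=\inf_{x=y+z}\big(\|y\|_\varphi^2+\|z^*\|_\varphi^2\big).$$

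Given spaces $(M_i,\varphi_i)$ and an ultrafilter $\mathcal U$, let $\ell^\infty$ be the algebra of bounded families $(x_i)$. Set
$$\mathcal I=\{x\in\ell^\infty:\lim_{\mathcal U}\|x_i\|_\#=0\},\qquad \mathcal N=\{x\in\ell^\infty:x\mathcal I+\mathcal Ix\subset\mathcal I\}.$$
The *Ocneanu ultraproduct* is $\mathcal N/\mathcal I$ with the state $\lim_{\mathcal U}\varphi_i$. For a constant family it is written $(M^{\mathcal U},\varphi^{\mathcal U})$.

Section 2 associates to $(M,\varphi)$ a metric structure $\mathcal S(M,\varphi)$. As in [D], its domains are the operator norm balls and its metric is $\|x-y\|_*$.

**Theorem A** (cf. [D, Theorem 8]). *The explicit universal theory $T$ of Section 2 has the following properties.*

1. *Its models are, up to isomorphism, exactly the structures $\mathcal S(M,\varphi)$.*
2. *The embeddings of these structures are exactly the embeddings of W\*-probability spaces.*
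3. *For every ultrafilter on any set, the Ocneanu ultraproduct is a W\*-probability space, and its structure is canonically $\prod_{\mathcal U}\mathcal S(M_i,\varphi_i)$.*

*The same holds in the full language of [D], with a defining axiom scheme for each further symbol.*

**Theorem B** (cf. [D, Theorem 1]). *Let $M$ have separable predual, and consider nonprincipal ultrafilters on $\mathbb N$.*

1. *Under the Continuum Hypothesis (CH), all Ocneanu ultrapowers of $M$ are isomorphic, and so are all Groh ultrapowers.*
2. *Suppose CH fails and $M$ is a factor. If $M$ is of type I, all its Ocneanu ultrapowers are isomorphic. Otherwise $2^{\mathfrak c}$ of them are pairwise nonisomorphic as von Neumann algebras.*

### Earlier proofs

The tracial case is due to Farah, Hart and Sherman [FHS1, FHS2], building on work of Ge and Hadwin.

Dabrowski [D] uses twenty axiom schemes. He identifies the modular group through a chain of integral formulas for fractional powers of the modular operator. He identifies the ultraproduct by quoting the main results of Ando and Haagerup [AH]. His Theorem 1 excludes type III₀. Its proof uses several further axiomatizations and separate nonisomorphism arguments for types II$_\infty$, III$_\lambda$ and III$_1$.

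Goldbring, Hart and Sinclair [GHS, §6] gave a second treatment, with bounded elements as sorts. Ando, Arulseelan, Goldbring, Hart and Sinclair [AAGHS] gave explicit axioms of this kind. Their language has the advantage of containing ordinary multiplication. Their proof needs a characterization of totally bounded elements and a lifting theorem that they call "surprisingly delicate". Both papers take the modular theory of ultraproducts from [AH].

### What is new

We keep Dabrowski's metric, smeared products and use of de la Vallée Poussin means. We replace his list of axioms and his proof.

- One identity, (T4), determines both the metric and the modular group. It is a form of the KMS condition. We do not even assume that the group acts by automorphisms.
- Weak compactness identifies a model with a von Neumann algebra, through the single map $X\mapsto X\xi$.
- The Ocneanu ultraproduct is identified directly. The theorem that modular groups commute with ultraproducts [AH, Theorem 4.1] becomes a consequence.
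- Counting normal states replaces the separate nonisomorphism arguments, and includes type III₀.

### Tools for Theorem A

We use Łoś's theorem and the completeness of ultraproducts of uniformly bounded complete metric spaces [BBHU, §5]. We use Kaplansky's density theorem, and the Russo–Dye theorem that the unit ball of a unital C\*-algebra is the closed convex hull of its unitaries. Besides basic Tomita–Takesaki theory, we need two textbook facts:

- If $a,b$ have modular spectra in $[-k,k]$ and $[-l,l]$, then $ab$ has spectrum in $[-k-l,k+l]$ [T, XI.1.8].
- A von Neumann subalgebra admits a $\varphi$-preserving conditional expectation if and only if it is $\sigma^\varphi$-invariant. Its modular group is then the restriction of $\sigma^\varphi$ (Takesaki's theorem, [T, IX.4.2]).

## 2. The language and the axioms

Inner products are linear in the second variable. For a strongly continuous unitary group $\sigma_t=e^{ith}$ and $f\in L^1(\mathbb R)$, put $\sigma_f=\int f(t)\sigma_t\,dt$. The *spectrum* of a vector is the support of its spectral measure for $h$.

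The Fejér kernel $f_n(t)=(1-\cos nt)/(\pi nt^2)$ is a probability density. It is entire, and integrable on every horizontal line. Fourier inversion gives
$$F_n:=\sigma_{f_n}=(1-|h|/n)_+,\qquad e^{\beta h}F_n=\sigma_{f_n(\,\cdot\,+i\beta)}\quad(\beta\in\mathbb R).\tag{1}$$
The operator $P_n=2F_{2n}-F_n$ fixes all vectors with spectrum in $[-n,n]$.

### Elementary estimates

Let $(M,\varphi)$ have GNS vector $\xi$, modular operator $\Delta$ and modular group $\sigma$. Since $M\xi$ is a core for $\Delta^{1/2}$, the number $\|x\|_*^2$ is the infimum of $\|x\xi-\zeta\|^2+\|\Delta^{1/2}\zeta\|^2$ over the domain of $\Delta^{1/2}$. Completing the square gives the minimizer $\zeta=(1+\Delta)^{-1}x\xi$, and
$$\|x\|_*=\|(1+\Delta^{-1})^{-1/2}x\xi\|.\tag{2}$$

So $\|\cdot\|_*$ comes from an inner product $\langle\cdot,\cdot\rangle$. Formula (2) identifies the completion $H$ with the GNS space. On $H$ we have $\sigma_t=e^{ith}$ with $h=\log\Delta$, and
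$$\varphi(x^*y)=\big\langle(1+e^{-h})^{1/2}x,(1+e^{-h})^{1/2}y\big\rangle,\qquad \|x\|_\#=\|2\cosh(h/2)x\|_*.\tag{3}$$
Since $|s|\le2\cosh(s/2)$, the spectral theorem yields
$$\|\sigma_tx-x\|_*\le2|t|\,\|x\|,\qquad \|F_nx\|_\#\le2\cosh(n/2)\|x\|_*,\qquad \|F_nx-x\|_\#\to0.\tag{4}$$
By definition $\|x^*\|_*=\|x\|_*\le\|x\|_\varphi$. Hence
$$\|xy\|_*\le\min\big(\|x\|\,\|y\|_\varphi,\ \|x^*\|_\varphi\|y\|\big).\tag{5}$$

The inclusion $M_1\to H$ is injective, and continuous from the σ-weak to the weak topology. By compactness it is a homeomorphism onto a weakly compact set. In particular $M_1$ is $\|\cdot\|_*$-complete.

### The language

We use the logic of [FHS2]. A structure is a metric space $V$ covered by complete domains $D_1,D_2,\dots$. Each symbol has a prescribed range and modulus of continuity on each domain. Our symbols are:

- constants $0,1\in D_1$ and a complex-valued predicate $\varphi$;
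- addition $D_p\times D_q\to D_{p+q}$, and scalars $\lambda:D_p\to D_{\max(1,\lceil|\lambda|p\rceil)}$;
- maps $*,\sigma_t,r_t,F_n:D_p\to D_p$, for $t\in\mathbb Q$ and $n\ge1$;
- maps $m_{k,l}:D_p\times D_q\to D_{pq}$, for $k,l\ge1$.

The scalars in $\mathbb Q(i)$ determine the others, so the language may be treated as countable.

In $\mathcal S(M,\varphi)$ we take $D_p=pM_1$ and
$$m_{k,l}(x,y)=F_k(x)F_l(y),\qquad r_t(x)=\frac{1+t(x-x^*)}{1+2t^2}.$$
The other symbols have their evident meanings. The range of $r_t$ is correct because $\|1+t(x-x^*)\|^2\le1+4t^2\|x\|^2$. By (3)–(5), every symbol is Lipschitz on domains, with constants independent of $(M,\varphi)$.

We abbreviate
$$x\circ_ny=(4m_{2n,2n}-2m_{2n,n}-2m_{n,2n}+m_{n,n})(x,y).$$
In $\mathcal S(M,\varphi)$ this term equals $P_n(x)P_n(y)$.

### The theory $T$

**(T1) Hilbert space.** $V$ is a complex vector space whose metric comes from a norm $\|\cdot\|_*$ satisfying the parallelogram law. The map $*$ is a conjugate-linear isometric involution. The maps $\sigma_t$ form an action of $\mathbb Q$ by linear isometries that fix $1$ and commute with $*$. On $D_p$ we have $\|x\|_*\le p$ and $\|\sigma_tx-x\|_*\le2p|t|$.

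Given (T1), $\sigma$ extends to a strongly continuous unitary group $e^{ith}$ on the completion $H$ of $V$.

**(T2) Definitions.** $F_n=\sigma_{f_n}$, the map $r_t$ is given by the formula above, $\varphi(x)=2\langle1,x\rangle$, and $\varphi(1)=1$.

**(T3) Algebra.** Each $m_{k,l}$ is bilinear. For $a=F_kx$, $b=F_ly$, $c=F_jz$ and $n\ge j+k+l$,
$$a\circ_nb=m_{k,l}(x,y)=P_nm_{k,l}(x,y),$$
$$(a\circ_nb)\circ_nc=a\circ_n(b\circ_nc),\qquad(a\circ_nb)^*=b^*\circ_na^*,\qquad1\circ_na=a.$$

**(T4) KMS identity.** For the same $a,b,n$,
$$\varphi(a^*\circ_nb)=\langle a,(1+e^{-h})b\rangle.$$

These are schemes of universal axioms. The inner product is quantifier-free by polarization, and $e^{-h}b$ has the form $\sigma_fy$ by (1). Under (T1), for $x\in D_p$ and every integer $\nu\ge1$,
$$\Big\|\sigma_fx-\sum_{j=-\nu^2}^{\nu^2-1}\Big(\int_{j/\nu}^{(j+1)/\nu}f\Big)\sigma_{j/\nu}x\Big\|_*\le p\int_{|t|>\nu}|f|+\frac{2p\|f\|_1}{\nu}.$$
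An identity involving $\sigma_f$ stands for the sequence of inequalities obtained by substituting these finite sums and allowing the resulting errors.

Every $\mathcal S(M,\varphi)$ satisfies $T$, by (1)–(4) and the fact that spectra add under multiplication.

## 3. Models and embeddings

### Proof of Theorem A(1)

Let $V$ be a model, with completion $H$. The prescribed ranges imply that $D_p=pD_1$ and that $D_1$ is closed under midpoints. Being complete, $D_1$ is closed and convex in $H$.

The involution extends to an antiunitary on $H$ commuting with $e^{ith}$. It therefore reflects spectral measures and commutes with each $F_n$. Put
$$A=\operatorname{span}\bigcup_nF_nV,\qquad B=A\cap D_1.$$
Elements of $A$ have bounded spectrum, and $A=\bigcup_ppB$. Since $F_nx\to x$, the convex set $B$ is dense in $D_1$.

**Step 1: the product.** For $a,b\in A$, axiom (T3) shows that $a\circ_nb$ lies in $A$ and is independent of $n$ for large $n$. Call it $ab$. By (T3), this makes $A$ a unital \*-algebra in which $(F_kx)(F_ly)=m_{k,l}(x,y)$.

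The set $B$ is closed under products. Indeed, if $a$ has spectrum in $[-k,k]$ and $n\ge k$, then
$$F_na=a-\tfrac kn(a-F_ka).$$
So for $a,b\in B$, bilinearity gives $ab=\lim_nm_{n,n}(a,b)\in D_1$.

**Step 2: the GNS representation.** Let $K\subset H$ be the domain of $(1+e^{-h})^{1/2}$, with the Hilbert norm
$$\|\eta\|_K=\|(1+e^{-h})^{1/2}\eta\|_*.$$
The spectral projections of $h$ restrict to $K$ and define a self-adjoint operator $h_K$ there.

The space $A$ is dense in $K$ and is a core for $e^{h_K/2}$. To see this, note that $F_n\eta\to\eta$ in either of the norms concerned. Moreover each $F_n$ is bounded from $H$ into either norm, and $V$ is dense in $H$.

By (T4), the inner product of $K$ restricts to $\varphi(a^*b)$ on $A$. Reflection of spectral measures gives
$$\|a^*\|_K=\|(1+e^h)^{1/2}a\|_*=\|e^{h_K/2}a\|_K\qquad(a\in A).\tag{6}$$

Left multiplication by $a\in B$ is contractive for $\|\cdot\|_K$, by a standard argument. Fix $b\in A$ with $\|b\|_K=1$. The state $\rho(c)=\varphi(b^*cb)$ is bounded on $B$, by Step 1 and (T2). For $c=a^*a$, Cauchy–Schwarz gives
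$$\rho(c)^{2^n}\le\rho(c^{2^n})\le\sup_B|\rho|$$
for all $n$. Hence $\|ab\|_K^2=\rho(c)\le1$.

We obtain a \*-representation $\pi$ of $A$ on $K$, with cyclic vector $\xi=1$. Define
$$N=\pi(A)'',\qquad \Lambda:N\to H,\quad\Lambda(X)=X\xi.$$
The map $\Lambda$ is continuous from the σ-weak to the weak topology, and $\Lambda(\pi(a))=a$.

**Step 3: $\Lambda$ is injective.** The identity $\Lambda(X^*)=\Lambda(X)^*$ holds on $\pi(A)$, hence on $N$ by continuity. Suppose $X\xi=0$. For $a\in A$ we have $\Lambda(\pi(a)^*X)=0$, and therefore $X^*\pi(a)\xi=0$. Thus $X=0$.

So $\xi$ defines a faithful normal state $\omega$ on $N$. By (T2), $\omega=2\langle1,\Lambda(\cdot)\rangle$ agrees with $\varphi\circ\Lambda$ wherever the latter is defined.

**Step 4: $\Lambda(N_1)=D_1$.** We use exponentials, as in the Vidav–Palmer theorem. Let $s\in A$ be skew-adjoint, and choose an integer $k$ with $a=s/(2k)\in B$. Then $r_{1/n}(a)^{nk}\in B$, and in operator norm
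$$\pi\big(r_{1/n}(a)^{nk}\big)=\frac{(1+\pi(s)/(nk))^{nk}}{(1+2/n^2)^{nk}}\longrightarrow e^{\pi(s)}.$$

By Kaplansky's theorem, these exponentials are strongly dense in the unitary group of $N$. By Russo–Dye, the convex set $\pi(B)$ is then σ-weakly dense in $N_1$. Since $N_1$ is compact, $\Lambda(N_1)$ is the weak closure of $B$, which is $D_1$.

**Step 5: $\Lambda$ preserves the structure.** Let $\Delta$ be the modular operator of $\omega$. By Kaplansky's theorem, $A=\pi(A)\xi$ is a core for $\Delta^{1/2}$. By (6),
$$\|\Delta^{1/2}a\|_K=\|a^*\|_K=\|e^{h_K/2}a\|_K\qquad(a\in A).$$
The closed quadratic forms of $\Delta$ and $e^{h_K}$ thus agree on a common core. Hence $\Delta=e^{h_K}$.

It follows that $\Lambda$ intertwines the groups $\sigma_t$ and the maps $F_n$, and it is isometric by (2). It preserves $m_{k,l}$, because its inverse on $A$ is the homomorphism $\pi$. It is linear and preserves $1$, $*$, the state and the domains, so it also preserves $r_t$. Thus $\Lambda:\mathcal S(N,\omega)\to V$ is an isomorphism. ∎

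### Proof of Theorem A(2)

An embedding of structures is linear and $\|\cdot\|_*$-isometric, and maps unit ball into unit ball. It is therefore σ-weakly continuous on balls. It is multiplicative on elements of the form $F_nx$. These converge boundedly and σ-weakly to $x$, so it is multiplicative everywhere by separate continuity.

It is thus a normal, unital, state-preserving \*-homomorphism whose range is invariant under the modular group. Takesaki's theorem supplies the expectation.

Conversely, by the same theorem, an embedding of W\*-probability spaces intertwines the modular groups. Its GNS isometry then intertwines all bounded Borel functions of the modular operators. So it preserves the metric, by (2), and every symbol. ∎

### The full language of [D]

The further symbols in [D] are of three kinds: maps $\sigma_f$ for specified $f\in L^1$, polynomials in elements of $A$, and the forms
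$$\langle F_kx,e^{\alpha h}(1+e^{-h})F_ly\rangle.$$
By (1), each is defined by a universal scheme of the kind already used.

That language has no symbol $r_t$. Following [FHS2], it has a symbol for $Q\circ F_n$, with the optimal range, for every \*-polynomial $Q$. Since $F_nx\to x$ and domains are closed, these symbols force the range conditions that we imposed on $r_t$ and on scalars. Our proofs therefore apply unchanged in that language.

## 4. Ultraproducts: proof of Theorem A(3)

By Łoś's theorem and A(1), we have $\prod_{\mathcal U}\mathcal S(M_i,\varphi_i)=\mathcal S(N,\omega)$ for some $(N,\omega)$. The quotient map $q:\ell^\infty\to N$ is surjective and respects all symbols. Its kernel is $\{x:\lim_{\mathcal U}\|x_i\|_*=0\}$. We must show that $q|_{\mathcal N}$ is a surjective homomorphism with kernel $\mathcal I$.

For $x\in\ell^\infty$, let $\|x\|_\varphi$, $\|x\|_\#$ and $\|x\|_*$ denote limits along $\mathcal U$. Then $\mathcal L=\{x:\|x\|_\varphi=0\}$ is a left ideal, and $\mathcal I=\mathcal L\cap\mathcal L^*$.

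**Surjectivity.** Let $x\in\ell^\infty$. Because $q$ respects the state and the maps $m_{k,l}$,
$$\|F_kx-F_lx\|_\#=\|F_kq(x)-F_lq(x)\|_\#.$$
By (4), the sequence $(F_nx)$ is Cauchy for $\|\cdot\|_\#$. The balls of radius $\|x\|$ in the $M_i$ are $\|\cdot\|_\#$-complete, and hence so is their metric ultraproduct. There is therefore $\tilde x\in\ell^\infty$ with
$$\|F_nx-\tilde x\|_\#\to0.$$
In particular $q(\tilde x)=\lim_nF_nq(x)=q(x)$.

We claim that $\tilde x\in\mathcal N$. Let $y\in\mathcal L$ and $b=F_nx$. By (3) and (5),
$$\|yb\|_\varphi^2\le(1+e^n)\|b\|_*\|y^*yb\|_*\le(1+e^n)\|b\|_*\|y\|_\varphi\|yb\|=0.$$
Thus $\|y\tilde x\|_\varphi\le\|y\|\,\|\tilde x-F_nx\|_\#\to0$. So $\mathcal L\tilde x\subset\mathcal L$, and likewise $\mathcal L\tilde x^*\subset\mathcal L$. Since $\mathcal L$ is a left ideal, this proves the claim.

**The kernel.** Clearly $\mathcal I\subset\mathcal N\cap\ker q$. Conversely, let $x\in\mathcal N\cap\ker q$. Write
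$$x_i=y_i+z_i,\qquad\|y_i\|_{\varphi_i}^2+\|z_i^*\|_{\varphi_i}^2\le2\|x_i\|_*^2.$$
The families $(y_i)$ and $(z_i)$ need not be bounded, so we truncate. Put
$$e_i=1_{(1,\infty)}(z_iz_i^*),\qquad v_i=(1-e_i)z_i.$$

Both $e_i$ and $v_iv_i^*$ are positive contractions dominated by $z_iz_i^*$. So $e,vv^*\in\mathcal I$, and hence $x^*ex,\ x^*vv^*x\in\mathcal I$. From $x_i=e_ix_i+(1-e_i)y_i+v_i$ and Cauchy–Schwarz,
$$\varphi_i(x_i^*x_i)\le\varphi_i(x_i^*e_ix_i)+\|x_i\|\,\|y_i\|_{\varphi_i}+\varphi_i(x_i^*v_iv_i^*x_i)^{1/2}.$$
The right side tends to $0$ along $\mathcal U$, so $x\in\mathcal L$. The same applies to $x^*$, so $x\in\mathcal I$.

**Multiplicativity.** For $x\in\mathcal N$ we have $x-\tilde x\in\mathcal N\cap\ker q=\mathcal I$. Hence $\|F_nx-x\|_\#\to0$. For $x,y\in\mathcal N$, apply (5) in the $M_i$ and in $N$ to get
$$q(xy)=\lim_nq\big(F_n(x)F_n(y)\big)=\lim_nF_n(q(x))F_n(q(y))=q(x)q(y),$$
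with limits in $\|\cdot\|_*$. Thus $q$ induces a state-preserving \*-isomorphism $\mathcal N/\mathcal I\to N$. ∎

## 5. Counting ultrapowers: proof of Theorem B

We use the same general model theory as [D]. Let $S$ be a metric structure of density at most $\mathfrak c$, in a countable language.

- **(K)** Under CH, all ultrapowers of $S$ by nonprincipal ultrafilters on $\mathbb N$ are isomorphic. This is the metric form of Keisler's theorem; see [FHS2, §4] and [FS, §1].
- **(FS)** Suppose $S$ has the *order property*: for some formula $g$, there are arbitrarily long sequences of tuples $u_1,\dots,u_n$ in a fixed domain with $g(u_i,u_j)=0$ for $i<j$ and $g(u_i,u_j)=1$ for $i\ge j$. If CH fails, then $S$ has $2^{\mathfrak c}$ nonisomorphic such ultrapowers ([FS, Theorem 3], with [FHS2, Theorem 5.5]).

### Proof of B(1)

For Ocneanu ultrapowers, apply (K) to $\mathcal S(M,\varphi)$ and use Theorem A.

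The Groh ultrapower is the dual of the Banach ultrapower $(M_*)_{\mathcal U}$. By its construction [G], it contains the C\*-ultrapower $M_{\mathcal U}$ as a σ-weakly dense \*-subalgebra, through the natural pairing.

Apply (K) to the two-sorted structure consisting of the C\*-algebra $M$, the Banach space $M_*$, and their pairing. This gives a \*-isomorphism $\alpha:M_{\mathcal U}\to M_{\mathcal V}$ and a surjective linear isometry $\beta:(M_*)_{\mathcal U}\to(M_*)_{\mathcal V}$ that together preserve the pairing. Then $(\beta^{-1})^*$ is a σ-weak homeomorphism extending $\alpha$. It is therefore a \*-isomorphism of the Groh ultrapowers. ∎

### Matrix algebras in a centralizer

The next lemma is known (see [HS, §11]). We derive it from two classical theorems about factors with separable predual:

- A factor of type III$_\lambda$, $0\le\lambda<1$, is a crossed product by $\mathbb Z$ of an algebra of type II$_\infty$ [C, Théorèmes 4.4.1 and 5.3.1].
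- In a factor of type III$_1$, the unitary orbit of any normal state is norm dense in the normal states [CS].

**Lemma.** *Let $M$ be a factor with separable predual, not of type I. There are a faithful normal state $\varphi$ and a projection $p\ne0$ such that, for every $n$, the centralizer of $\varphi$ contains a copy of $\mathbb M_{2^n}$ with unit $p$.*

*Proof.* It suffices to find a normal state $\psi$ with support $p$ that commutes with such copies. If $p\neq1$, we then average $\psi$ with a normal state of support $1-p$.

If $M$ is not of type III$_1$, it has a type II subalgebra $Q$ with a faithful normal conditional expectation $E$: take $M$ itself, or use the crossed product. Choose a nonzero finite projection $p\in Q$ and a faithful normal tracial state $\tau$ on $pQp$. Then $\psi(x)=\tau(E(pxp))$ commutes with $pQp$, which contains every $\mathbb M_{2^n}$ unitally.

If $M$ is of type III$_1$, start with $R_0=\mathbb C$ and any normal state $\psi_0$. Suppose $M=R_n\otimes Q$, with $R_n\cong\mathbb M_{2^n}$ and $\psi_n=\operatorname{tr}\otimes\chi$. The III$_1$ factor $Q\cong\mathbb M_2\otimes Q$ has a normal state of the form $\operatorname{tr}\otimes\chi'$. Some unitary conjugate of it lies within $2^{-n}$ of $\chi$.

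This gives $R_{n+1}\supset R_n$ and $\psi_{n+1}$ of the same form, with $\|\psi_{n+1}-\psi_n\|\le2^{-n}$. The limit state $\psi$ commutes with every $R_n$, and so does its support $p$. Use the algebras $pR_n$. ∎

### Proof of B(2)

The algebra $M^{\mathcal U}$ does not depend on $\varphi$, because $\mathcal I$ consists of the bounded sequences tending \*-strongly to $0$ along $\mathcal U$.

Suppose $M$ is of type I. For $x\in M_1$ and a finite-rank projection $e$, (5) gives
$$\|x-exe\|_*\le2\varphi(1-e)^{1/2}.$$
So the complete space $M_1$ is totally bounded, hence compact. Theorem A(3) gives $M^{\mathcal U}=M$.

Otherwise take $\varphi$ and $p$ from the Lemma. We obtain the order property from commutators, as in [FHS1, Lemma 3.2]. Let $X_k,Z_k$ be anticommuting Pauli matrices in the $k$-th tensor factor of $\mathbb M_{2^n}$. Put
$$a_i=X_1\cdots X_i,\qquad b_j=Z_j.$$
The commutator $[a_i,b_j]$ is $0$ for $i<j$, and is $2a_ib_j$ for $i\ge j$.

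On the centralizer, $F_1$ is the identity and $\|x\|_*^2=\varphi(x^*x)/2$. So the pairs $(a_i,b_i)$ witness the order property for
$$g\big((a,b),(a',b')\big)=(2\varphi(p))^{-1/2}\,\|m_{1,1}(a,b')-m_{1,1}(b',a)\|_*.$$
By (FS) and Theorem A, there are $2^{\mathfrak c}$ nonisomorphic pairs $(M^{\mathcal U},\varphi^{\mathcal U})$.

It remains to forget the state. For type II$_\infty$, Dabrowski does this by counting certain special states. We count all of them. The algebra $M^{\mathcal U}$ has cardinality $\mathfrak c$, so its GNS space has cardinality $\mathfrak c^{\aleph_0}=\mathfrak c$. Every normal state is a vector state in this representation, so $M^{\mathcal U}$ has at most $\mathfrak c$ normal states.

Each isomorphism class of algebras therefore accounts for at most $\mathfrak c$ isomorphism classes of pairs. Since $\mathfrak c<2^{\mathfrak c}$, there are $2^{\mathfrak c}$ isomorphism classes of algebras. ∎

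## References

[AAGHS] H. Ando, J. Arulseelan, I. Goldbring, B. Hart, T. Sinclair, *Totally bounded elements in W\*-probability spaces*, arXiv:2501.14153.

[AH] H. Ando, U. Haagerup, *Ultraproducts of von Neumann algebras*, J. Funct. Anal. 266 (2014), 6842–6913.

[BBHU] I. Ben Yaacov, A. Berenstein, C. W. Henson, A. Usvyatsov, *Model theory for metric structures*, London Math. Soc. Lecture Note Ser. 350 (2008), 315–427.

[C] A. Connes, *Une classification des facteurs de type III*, Ann. Sci. École Norm. Sup. (4) 6 (1973), 133–252.

[CS] A. Connes, E. Størmer, *Homogeneity of the state space of factors of type III₁*, J. Funct. Anal. 28 (1978), 187–196.

[D] Y. Dabrowski, *Continuous model theories for von Neumann algebras*, arXiv:1508.03202.

[FHS1] I. Farah, B. Hart, D. Sherman, *Model theory of operator algebras I: Stability*, Bull. London Math. Soc. 45 (2013); arXiv:0908.2790.

[FHS2] I. Farah, B. Hart, D. Sherman, *Model theory of operator algebras II: Model theory*, Israel J. Math. 201 (2014); arXiv:1004.0741.

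[FS] I. Farah, S. Shelah, *A dichotomy for the number of ultrapowers*, J. Math. Log. 10 (2010); arXiv:0912.0406.

[G] U. Groh, *Uniform ergodic theorems for identity preserving Schwarz maps on W\*-algebras*, J. Operator Theory 11 (1984), 395–404.

[GHS] I. Goldbring, B. Hart, T. Sinclair, *Correspondences, ultraproducts and model theory*, arXiv:1809.00049.

[HS] U. Haagerup, E. Størmer, *Equivalence of normal states on von Neumann algebras and the flow of weights*, Adv. Math. 83 (1990), 180–262.

[T] M. Takesaki, *Theory of Operator Algebras II*, Springer, 2003.
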